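\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}

\title{A short proof of the lower bounds for products of translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang, He and Zhu proved lower bounds for $\max_{d\in D}|(A+d)(A+d)|$, where
$A,D\subset\R$ are finite; for $D=A$ their bound is $|A|^{5/3}$. We give a short
proof of their theorem for all sizes of $D$, using no outside result except the
Szemer\'edi--Trotter theorem. One application of Cauchy--Schwarz replaces their
multiscale analysis of rich lines. A one-page argument replaces their appeal to a
theorem of Stevens and Warren, and gives
$\max\{|AA|,|(A+1)(A+1)|\}\gg|A|^{21/16}$, improving the exponent $49/38$.
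\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A,D\subset\R$ are finite and nonempty, $N=|A|$, and the constants in
$\ll$ and $\gg$ are absolute. Put
\[
M_D(A)=\max_{d\in D}|(A+d)(A+d)|,\qquad
E(B)=\#\{(x,y,x',y')\in B^4: xy=x'y'\}.
\]
For $\alpha\ge0$, let $\beta(\alpha)$ be the supremum of all $b\in[0,2]$ with the
following property: for every $\varepsilon>0$ and $\kappa\ge1$ there is $c>0$ such that
$M_D(A)\ge cN^{b-\varepsilon}$ whenever $N$ is sufficiently large and
$\kappa^{-1}N^\alpha\le|D|\le\kappa N^\alpha$.

\subsection*{Previous results}
The main theorem of Fang, He and Zhu \cite[Theorem 3]{FHZ} states that
$\beta(0)\ge1$ and
\begin{equation}\label{eq:FHZ}
\beta(\alpha)\ge\max\Big\{\frac{49}{38},\
\min\Big\{1+\alpha,\ \frac{4+\alpha}{3},\ 2\Big\}\Big\}\qquad(\alpha>0).
\end{equation}
For $D=A$ they obtain $\sum_{a\in A}E(A+a)\ll N^{10/3}$ and $M_A(A)\gg N^{5/3}$
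\cite[Theorem 2]{FHZ}. The term $49/38$ is imported from the estimate
\begin{equation}\label{eq:SW}
\max\{|AA|,|(A+1)(A+1)|\}\ge N^{49/38-o(1)}
\end{equation}
of Stevens and Warren \cite{SW}, of which Bloom \cite{Bl} gave another proof. To our
knowledge these are the best previous lower bounds, and \cite{FHZ} contains the only
previous proof of \eqref{eq:FHZ}. In the other direction, constructions based on
\cite{BSSZ} show that the exponent in \eqref{eq:SW} cannot be raised to $2$ \cite{RSW},
and that $\beta(\alpha)<2$ for $\alpha<1$ \cite[Theorem 1]{FHZ}. This note concerns only
the lower bounds.

\subsection*{Results}
\begin{theorem}\label{thm:many}
We have
\begin{equation}\label{eq:energy}
\sum_{d\in D}E(A+d)\ll N^3+N^{8/3}|D|^{2/3}+N^2|D|,
\end{equation}
and consequently
\begin{equation}\label{eq:many}
M_D(A)\gg\min\{N|D|,\ N^{4/3}|D|^{1/3},\ N^2\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:two}
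If $|D|\ge2$, then $M_D(A)\gg N^{21/16}$.
\end{theorem}

The case $D=A$ of Theorem~\ref{thm:many} is \cite[Theorem 2]{FHZ}. Since
$21/16=1.3125$ and $49/38=1.289\ldots$, the following corollary contains
\eqref{eq:FHZ} and improves it for $0<\alpha<5/16$.

\begin{corollary}\label{cor}
We have $\beta(0)\ge1$ and
\[
\beta(\alpha)\ge\max\Big\{\frac{21}{16},\
\min\Big\{1+\alpha,\ \frac{4+\alpha}{3},\ 2\Big\}\Big\}\qquad(\alpha>0).
\]
\end{corollary}

\begin{proof}
Insert $|D|\ge\kappa^{-1}N^\alpha$ into \eqref{eq:many}. If $\alpha>0$ and $N$ is large,
then $|D|\ge2$, so Theorem~\ref{thm:two} applies as well.
\end{proof}

\subsection*{What is new and what is borrowed}
The proof of \eqref{eq:FHZ} in \cite{FHZ} has two parts, and we simplify both.

The first part is \eqref{eq:energy}, with $N^3\log N$ in place of $N^3$. In \cite{FHZ},
lines are sorted dyadically by their number of points in $A\times A$, and a new bound
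for rich lines is proved at each scale. This requires a point set depending on the
scale, a selection of nearby consecutive points on each rich line, an injection into
collinear triples, and a case analysis. We need none of these steps. We cut $A$ into
blocks once and apply Cauchy--Schwarz to the level sets of the product, which also
removes the logarithm. We keep from \cite{FHZ} the regrouping of four coordinates into
two points near the diagonal, and the second-moment estimate that follows it.

The second part is \eqref{eq:SW}, whose proofs rest on third-moment energies and on
iterative regularisation or decomposition lemmas. Our proof of Theorem~\ref{thm:two}
uses only pigeonholing and one incidence count. It starts from the
consecutive-difference method of Ruzsa, Shakan, Solymosi and Szemer\'edi \cite{RSSS},
which gives the exponent $5/4$. The new step is to dilate $A$ by elements that share the
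same consecutive ratio. (The results of \cite{SW,Bl} cover all convex functions; ours
is specific to translates.) For another use of proximity in incidence counts, see
Solymosi and Zahl \cite{SZ}.

\subsection*{Tools}
We use the Szemer\'edi--Trotter theorem \cite{ST} in its two standard forms. For a finite
set $P$ of points and a finite set $\cL$ of lines in $\R^2$, and for $k\ge2$,
\begin{align}
\#\{(p,\ell)\in P\times\cL:p\in\ell\}&\ll(|P||\cL|)^{2/3}+|P|+|\cL|,\label{eq:ST1}\\
\#\{\text{lines }\ell:|\ell\cap P|\ge k\}&\ll|P|^2/k^3+|P|/k.\label{eq:ST2}
\end{align}

To \emph{cut} a finite set $S\subset\R$ \emph{into $q$ blocks} is to partition it into
$q$ possibly empty runs of consecutive elements, each of size at most
$\lceil|S|/q\rceil$. An ordered pair of \emph{distinct} elements of the same block is
\emph{close}. Clearly:
\begin{itemize}
\item[(B1)] there are at most $|S|^2/q$ close pairs;
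\item[(B2)] a monotone sequence in $S$ changes block at most $q-1$ times.
\end{itemize}

\section{Proof of Theorem~\ref{thm:many}}

Cut $A$ into $q=\lceil(N^2/|D|)^{1/3}\rceil$ blocks, and let $P\subset\R^2$ be the set of
close pairs. Then $|P|\le N^2/q$, and $P$ avoids the diagonal. The products of two blocks
divide $A\times A$ into \emph{cells}.

Fix $d\in D$. For each $s\in\R$, the solutions $(x,y)\in A^2$ of $(x+d)(y+d)=s$ lie on two
monotone curves: the branches of a hyperbola, or two axis-parallel lines if $s=0$. By (B2)
in each coordinate, they occupy at most $4q$ cells. If $n_C$ of them lie in the cell $C$,
then $(\sum_C n_C)^2\le4q\sum_C n_C^2$ by Cauchy--Schwarz. Summing over $s$, we see that
$E(A+d)$ is at most $4q$ times the number of solutions of
\begin{equation}\label{eq:local}
(x+d)(y+d)=(x'+d)(y'+d),\qquad (x,y)\text{ and }(x',y')\text{ in the same cell}.
\end{equation}
At most $4N^2$ of these have $x=x'$ or $y=y'$, since $x=x'$ forces $y=y'$ or $x=-d$, and
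symmetrically. In every other solution, $(x,x')$ and $(y',y)$ are points of $P$, and
\eqref{eq:local} says that they are collinear with $(-d,-d)$.

Let $\cL$ be the set of lines joining a point of $P$ to a point $(-d,-d)$ with $d\in D$,
and put $m_\ell=|\ell\cap P|$. No line of $\cL$ is the diagonal, so each determines its
$d$. Hence
\begin{equation}\label{eq:reduce}
\sum_{d\in D}E(A+d)\le16qN^2|D|+4q\sum_{\ell\in\cL}m_\ell^2 .
\end{equation}
Each point of $P$ lies on exactly $|D|$ lines of $\cL$, so $\sum_\ell m_\ell=|P||D|$. Also
$m_\ell\le N$, because $P\subset A\times A$. The elementary inequality
$m^2\le qm+\sum_{q<k\le m}2k$ and \eqref{eq:ST2} give
\[
\sum_{\ell\in\cL}m_\ell^2
\ll q|P||D|+\sum_{q<k\le N}\Big(\frac{|P|^2}{k^2}+|P|\Big)
\le q|P||D|+\frac{|P|^2}{q}+N|P| .
\]
As $|P|\le N^2/q$, the right side of \eqref{eq:reduce} is
$\ll qN^2|D|+N^4/q^2+N^3$. By the choice of $q$, this proves \eqref{eq:energy}. Finally,
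Cauchy--Schwarz gives $E(A+d)\ge N^4/M_D(A)$ for each $d\in D$, and \eqref{eq:many}
follows. \qed

\section{Proof of Theorem~\ref{thm:two}}

Take distinct $d_0,d_1\in D$. We may assume, after deleting at most two elements, that
$-d_0,-d_1\notin A$ and $N\ge100$. Let $A'=A\setminus\{\max A\}$, and for $x\in A'$ let
$x^+$ be the next element of $A$. In this section, sets are cut into
$q=\lceil N/100\rceil$ blocks.

\subsection*{Step 1: choosing the shift}
For $j=0,1$, partition $A'$ into \emph{$j$-classes} according to the value of
\[
\rho_j(x)=\frac{x^++d_j}{x+d_j}\ne1 .
\]
The quotient $(\rho_0(x)-1)/(\rho_1(x)-1)=(x+d_1)/(x+d_0)$ determines $x$, so a $0$-class
and a $1$-class share at most one element.

Let $m$ be the least positive integer such that, for some $j$, at least $N/4$ elements lie
in $j$-classes of size at most $m$. By symmetry assume that this $j$ is $0$. Thus
\begin{itemize}
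\item[(a)] at least $N/4$ elements lie in $0$-classes of size at most $m$;
\item[(b)] for each $j$, fewer than $N/4$ elements lie in $j$-classes of size less than $m$.
\end{itemize}
For each $j$, at most $N/m$ of the $j$-classes have size at least $m$. By (b), at least
$N/2-1$ elements lie in such a class for both values of $j$. Hence $N/2-1\le(N/m)^2$, and
so $m\le2\sqrt N$.

Translating $A$, we may assume that $d_0=0$ and $d_1=d\ne0$. We show that $M=|AA|$
satisfies $M\gg N^{21/16}$. We may suppose that $M\le N^{3/2}$.

\subsection*{Step 2: dilates of $A$ that lie mostly in one small set}
Cut $AA$ into blocks. Call $(x,y)\in A'\times A$ \emph{bad} if the pair $(xy,x^+y)$ is not
close. By (B2), each $y$ is in at most $N/100$ bad pairs $(x,y)$. So at most $N/10$
elements $x$ are in more than $N/10$ bad pairs $(x,y)$. Remove these from the elements in
(a), and put
\[
X_t=\{\text{remaining }x:\ x^+=tx\},\qquad
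Z_t=\{s\in AA:\ (s,ts)\text{ is a close pair}\}.
\]
Then $\sum_t|X_t|\ge N/4-N/10$. Since $0\notin AA$, a pair $(s,ts)$ determines $t$, so
$\sum_t|Z_t|\le100M^2/N$ by (B1). Hence for some $t$, the sets $X=X_t$ and $Z=Z_t$ satisfy
\begin{equation}\label{eq:XZ}
1\le|X|\le m\le2\sqrt N,\qquad |Z|\ll(M/N)^2|X|.
\end{equation}
If $x\in X$ and $(x,y)$ is not bad, then $(xy,txy)$ is close, so $xy\in Z$. Therefore
\begin{itemize}
\item[(c)] for each $x\in X$, we have $xy\in Z$ for all but at most $N/10$ elements $y\in A$.
\end{itemize}
In particular, $9N/10\le|Z|\le M\le N^{3/2}$.

\subsection*{Step 3: counting incidences}
Cut $Z$ into blocks and let $P$ be its set of close pairs, so that $|P|\le100|Z|^2/N$. Let
$T$ be the set of values of $\rho_1$ on the $1$-classes of size at least $m$. Let $\cL$
consist of the lines with slope in $T$ through the points $(-dx,-dx)$, $x\in X$. Then
$|\cL|\le|X||T|\le m\cdot N/m=N$.

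Fix $x\in X$. For each $y\in A'$, the point $(xy,xy^+)$ lies on the line of slope
$\rho_1(y)$ through $(-dx,-dx)$, because
\[
xy^++dx=\rho_1(y)\,(xy+dx).
\]
This is an incidence between $P$ and $\cL$ unless one of the following holds:
\begin{itemize}
\item $\rho_1(y)\notin T$, which happens for at most $N/4$ values of $y$, by (b);
\item $xy\notin Z$ or $xy^+\notin Z$, for at most $N/5$ values, by (c);
\item $xy$ and $xy^+$ lie in different blocks of $Z$, for at most $N/100$ values, by (B2).
\end{itemize}
At least $N/2$ values of $y$ remain. Different pairs $(x,y)$ give different incidences.
Indeed, the line has slope different from $1$, so it meets the diagonal only at
$(-dx,-dx)$ and determines $x$; the point then determines $y$. By \eqref{eq:ST1},
\[
N|X|\ll|Z|^{4/3}+\frac{|Z|^2}{N}+N\ll|Z|^{4/3},
\]
where the last step uses $N\ll|Z|\le N^{3/2}$. With \eqref{eq:XZ} this gives
\[
N\ll(M/N)^{8/3}|X|^{1/3}\ll(M/N)^{8/3}N^{1/6}.
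\]
Hence $M/N\gg N^{5/16}$, as required. \qed

\end{document}
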